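\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cas}{Case}
\newtheorem{sta}{}[thm]
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newenvironment{proof}{\noindent\underline{Proof}:}{\hfill\qed\par\medskip}
\newcommand{\Pet}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}

\begin{document}
\begin{frontmatter}
\title{Laminar ELP Cuts without Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Feng, Lu, Lucchesi and Zhang proved that, for every nontrivial tight cut $C$ of a matching covered graph, some nontrivial barrier lies in a shore of $C$ or some 2-separation cut does not cross $C$. We replace tightness by two weaker conditions: each edge of $C$ lies in a perfect matching that meets $C$ just once, and no perfect matching meets $C$ in exactly three edges. The same conclusion holds, with a single exception, in which a Petersen graph is attached along one of its spokes. This characterizes the cuts that satisfy the two conditions, and the theorem extends to locally finite graphs. The proof uses no earlier structure theorem on tight cuts. It also yields the theorem of Campos and Lucchesi on separating cuts of bricks, under a weaker hypothesis.
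\end{abstract}
\end{frontmatter}

\section{Introduction}

Our graphs have no loops, but multiple edges are allowed. They are finite, except in Corollary~\ref{cor:infinite}.

Let $X$ be a set of vertices of a graph $G$. We write $\Xb$ for $V(G)-X$ and $N_G(X)$ for the set of vertices of $\Xb$ that have a neighbour in $X$. The edges between $X$ and $\Xb$ form the \emph{cut} $\partial(X)$, whose \emph{shores} are $X$ and $\Xb$. The cut is \emph{trivial} if a shore is a singleton. Two cuts are \emph{laminar} if a shore of one is a subset of a shore of the other; otherwise they \emph{cross}.

A connected graph with at least one edge is \emph{matching covered} if its perfect matchings cover all its edges. A cut of such a graph is \emph{tight} if every perfect matching meets it exactly once. A \emph{brick} is a nonbipartite matching covered graph whose tight cuts are all trivial. A graph is \emph{factor-critical} if the deletion of any vertex leaves a graph with a perfect matching. Such a graph is odd and has no vertex of degree one. The number of odd components of a graph $H$ is denoted by $o(H)$.

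We rely on two classical facts about matchings.

\begin{thm}[Gallai and Edmonds, see \cite{LP}]\label{thm:ge}
Let $D$ be the set of vertices of a graph $H$ that are missed by some maximum matching. The components of $H[D]$ are factor-critical. Every maximum matching matches all but one vertex of each component within that component, and matches the vertices of $N_H(D)$ into distinct components. \qed
\end{thm}

\begin{pro}[see \cite{LP,CFLLZ}]\label{pro:mc}
Let $G$ be matching covered and let $S$ be a nonempty set of vertices. Then $o(G-S)\le|S|$, and if equality holds then $G-S$ has no even component. If $G$ has at least four vertices then it is 2-connected. \qed
\end{pro}

\subsection{ELP cuts}

Let $G$ be matching covered. A nonempty set $B$ with $o(G-B)=|B|$ is a \emph{barrier}, and it is \emph{nontrivial} if $|B|\ge2$. The cuts $\partial(V(K))$, where $K$ is a component of $G-B$, are \emph{barrier cuts}. A pair $\{u,v\}$ is a \emph{2-separation} if $G-u-v$ is disconnected and has only even components. If $Z$ consists of the vertices of some, but not all, of these components, then $\partial(Z+u)$ is a \emph{2-separation cut}. Cuts of these two kinds are tight, and are known as \emph{ELP cuts}. We shall recognize them as follows.

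\begin{pro}\label{pro:test}
Let $G$ be a matching covered graph.
\begin{enumerate}
\item A nonempty set $S$ with $o(G-S)\ge|S|-1$ is a barrier.
\item Let $Z$ be a nonempty even set and let $u,v$ be distinct vertices outside $Z$. If $N_G(Z)\subseteq\{u,v\}$ and $Z+u+v\ne V(G)$, then $\partial(Z+u)$ is a 2-separation cut.
\end{enumerate}
\end{pro}
\begin{proof}
Part (i) follows from Proposition~\ref{pro:mc} by parity. In (ii), suppose that $G-u-v$ has an odd component. Then it has just two components, both odd. One of them is $G[Z]$, a contradiction.
\end{proof}

Edmonds, Lov\'asz and Pulleyblank~\cite{ELP} showed that a matching covered graph with a nontrivial tight cut $C$ has a nontrivial ELP cut. Carvalho, Lucchesi and Murty~\cite{CLM18} conjectured that this ELP cut can be chosen laminar with $C$. Call a barrier \emph{$C$-sheltered} if it is a subset of a shore of $C$. The conjecture was settled by the following theorem.

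\begin{thm}[Chen, Feng, Lu, Lucchesi and Zhang \cite{CFLLZ}]\label{thm:laminar}
If $C$ is a nontrivial tight cut of a matching covered graph, then there is a $C$-sheltered nontrivial barrier or a 2-separation cut laminar with $C$. \qed
\end{thm}

Zhao and Chen~\cite{ZC} gave a simpler proof of the conjecture. They also showed that a nontrivial tight cut which is not an ELP cut becomes a 2-separation cut after suitable contractions along ELP cuts. Lu and Dong~\cite{LD} strengthened Theorem~\ref{thm:laminar} to a characterization: every nontrivial tight cut is a barrier cut or what they call an essential $GS$-cut.

\subsection{Cuts that need not be tight}

All these results assume that $C$ is tight. A cut $C$ is \emph{separating} if each edge of $G$ lies in a perfect matching that meets $C$ exactly once. We call $C$ \emph{weakly separating} if this holds for each edge of $C$. Tight cuts are separating, and separating cuts are weakly separating. The last two notions differ. For example, join the three vertices of degree two of $K_{2,3}$ to a triangle by a matching $C$, and add an edge between the other two vertices. Then $C$ is weakly separating, but not separating.

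Carvalho, Lucchesi and Murty~\cite{CLM02} discovered the exceptional role of the Petersen graph for separating cuts; Abdi and Silina~\cite{AS} give a polyhedral treatment. The result closest to ours is in a technical report of Campos and Lucchesi~\cite{CL}. It states that a separating cut which is not tight meets some perfect matching in exactly three or exactly five edges. If three does not occur, then the graph has a Petersen minor of a special kind, and if the graph is a brick then it is the Petersen graph, up to multiple edges.

Let $\Pet$ be the Petersen graph, with vertices $u_i,v_i$, edges $u_iu_{i+1}$ and $v_iv_{i+2}$, and \emph{spokes} $u_iv_i$, for $i\in\mathbb{Z}_5$. Its perfect matchings are the set of spokes and five matchings $M_i$, where the only spoke in $M_i$ is $u_iv_i$. Each edge lies in two of these six matchings, and any two of them share exactly one edge.

A \emph{Petersen lobe} of a cut $C:=\partial(X)$ is a copy of $\Pet-u_0v_0$ in $G$ such that
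\begin{itemize}
\item each $u_i$ is in $X$ and each $v_i$ is in $\Xb$,
\item the eight \emph{inner} vertices $u_i,v_i$, $i\ne0$, have the same neighbours in $G$ as in the copy, and
\item $u_0$ has a neighbour other than $u_1$ and $u_4$, possibly $v_0$.
\end{itemize}

\begin{thm}[Main Theorem]\label{thm:main}
Let $C$ be a nontrivial weakly separating cut of a matching covered graph $G$. If no perfect matching meets $C$ in exactly three edges, then
\begin{enumerate}
\item $G$ has a $C$-sheltered nontrivial barrier, or
\item $G$ has a 2-separation cut laminar with $C$, or
\item $C$ has a Petersen lobe.
\end{enumerate}
\end{thm}

A cut with a Petersen lobe is not tight. Indeed, a perfect matching that matches $u_0$ to a third neighbour matches the inner vertices among themselves, and we may rematch them by four spokes. The Main Theorem therefore contains Theorem~\ref{thm:laminar}.

Alternative (i) still provides a nontrivial ELP cut laminar with $C$. To see this, note that each component of $G[X]$ is incident with some $e\in C$. A perfect matching that meets $C$ only in $e$ shows that this component is the only odd one. Thus $G[X]$ is connected, and so is $G[\Xb]$. If $B\subseteq X$ is a nontrivial barrier, the component of $G-B$ that includes $\Xb$ gives the required cut.

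In a brick, therefore, only (iii) can hold, and by Proposition~\ref{pro:test}(ii) the lobe must be spanning. This extends the theorem of Campos and Lucchesi on bricks to weakly separating cuts.

\begin{cor}
Let $G$ be a brick whose underlying simple graph is not $\Pet$. Every nontrivial weakly separating cut of $G$ meets some perfect matching in exactly three edges. \qed
\end{cor}

For general graphs we obtain a characterization. We \emph{reduce} the pair $(G,C)$ by either of two operations. The first contracts a shore of a nontrivial ELP cut, where that shore is a subset of a shore of $C$. The second deletes the inner vertices of a Petersen lobe and adds a new edge $u_0v_0$ to the graph and to the cut.

\begin{cor}\label{cor:char}
For a cut $C$ of a matching covered graph, the following are equivalent:
\begin{enumerate}
\item $C$ is weakly separating and meets no perfect matching in exactly three edges;
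\item a sequence of reductions turns $C$ into a trivial cut;
\item $C$ is separating and, for some $k\ge0$, the values of $|M\cap C|$ over all perfect matchings $M$ are precisely $1,5,\dots,4k+1$.
\end{enumerate}
\end{cor}

In an infinite graph, we take the conditions of Proposition~\ref{pro:test}, with $S$, $Z$ and the odd components finite, as the definitions of a barrier and of a 2-separation cut.

\begin{cor}\label{cor:infinite}
The Main Theorem holds in locally finite graphs for cuts with a finite shore. Theorem~\ref{thm:laminar} holds for every nontrivial tight cut of a locally finite matching covered graph.
\end{cor}

The next two examples show that (iii) cannot be replaced by a finite list of graphs, and that the hypothesis on the edges of $C$ cannot be dropped.

\begin{exa}
Identify $k\ge2$ copies of $\Pet$ along the spoke $u_0v_0$, and let $C$ consist of all the spokes. This cut satisfies the hypotheses of the Main Theorem. The deletion of any two vertices leaves a graph with a perfect matching, so every barrier is trivial. The only 2-separation is $\{u_0,v_0\}$, and all its cuts cross $C$.
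\end{exa}

\begin{exa}
Let $G:=\Pet-v_1v_4$ and let $C$ be the set of spokes. The graph $G$ is matching covered. Its perfect matchings meet $C$ in one or five edges, and all but two spokes lie in matchings of the first kind. Nevertheless, {\rm(i)--(iii)} all fail.

Indeed, if $a$ and $b$ are adjacent in $\Pet$ then $\Pet-a-b$ has a spanning 8-cycle. Otherwise, it consists of a hexagon, a vertex joined to two vertices of the hexagon, and a pendant edge at that vertex. So $G-a-b$ is connected and has a perfect matching, unless $\{a,b\}$ is $\{u_1,v_3\}$ or $\{u_4,v_2\}$. These two pairs are barriers that meet both shores. There is no lobe, because the vertices $v_i$ induce a path.
\end{exa}

Section~\ref{sec:pre} contains the lemmas we need. We prove the Main Theorem in Section~\ref{sec:pf} and deduce Corollaries~\ref{cor:char} and~\ref{cor:infinite} in Section~\ref{sec:cor}.

\section{Ingredients}\label{sec:pre}

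We shall colour a subset of $C$ red or blue according to the shore into which it extends. The first two lemmas use only an exchange property of these colours, and they arrange $C$ in a tree. The other two translate the nodes of that tree back to the graph.

The exchange property is a familiar feature of matchings; see McQuillan~\cite{McQ} and Kazda, Kolmogorov and Rol\'{\i}nek~\cite{KKR}. The tree is modelled on Cameron's description of two-graphs without pentagons~\cite{Cam}. Induced paths on four vertices were used to find Petersen subdivisions by Kaiser, Sereni and Yilma~\cite{KSY}. We need two classical results.

\begin{thm}[Gallai \cite{Gal}]\label{thm:gallai}
Colour the edges of a complete graph on two or more vertices so that no triangle has three colours. Then the vertex set has a partition into two or more parts such that the edges between any two parts have a single colour, and at most two colours occur between parts altogether. \qed
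\end{thm}

\begin{thm}[Seinsche \cite{Sei}]\label{thm:seinsche}
If a graph on two or more vertices and its complement are both connected, then the graph has an induced path on four vertices. \qed
\end{thm}

\subsection{Red and blue sets}

A family $\mathcal F$ of odd subsets of a finite set $E$ is \emph{paired} if it contains every singleton and has the following property. For all $F,F'\in\mathcal F$, the set $F\triangle F'$ has a partition into pairs such that $F\triangle U\in\mathcal F$ for every union $U$ of pairs. Then also $F'\triangle U\in\mathcal F$. We call this partition a \emph{pairing} of $F$ and $F'$.

A \emph{system} on $E$ consists of two paired families, whose members are called \emph{red} and \emph{blue}, such that no triple is both red and blue. A triple may have neither colour. We abbreviate $\{a,b,c\}$ to $abc$, and similarly for other small sets.

A sequence $(a_0,\dots,a_4)$ of distinct elements is a \emph{pentagon} if its five cyclically consecutive triples are red and its other five triples are blue. If the colours are interchanged then $(a_0,a_2,a_4,a_1,a_3)$ becomes a pentagon. The two colours thus play symmetric roles.

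\begin{pro}\label{pro:basic}
Every system has the following properties, and the same holds with the colours interchanged.
\begin{enumerate}
\item No 4-set includes exactly one red triple. Hence a 4-set that includes triples of both colours includes two of each.
\item Any two elements of a red set $F$ lie in a red triple included in $F$.
\item The five terms of a pentagon form a red set.
\end{enumerate}
\end{pro}
\begin{proof}
(i) Take a pairing of a red triple $abc$ and $\{d\}$. If $d$ is paired with $a$, say, then $dbc$ is red.

(ii) Given $a,b\in F$, take a pairing of $\{a\}$ and $F$. If $b$ is paired with $c$ then $abc$ is red.

(iii) Take a pairing of $a_0a_1a_2$ and $a_0a_3a_4$. As $a_0a_2a_3$ and $a_0a_1a_3$ are not red, $a_3$ is paired with $a_4$. Hence the whole set is red.
\end{proof}

Let $\mathcal P$ be a partition of $E$. In the \emph{quotient} by $\mathcal P$, a set of classes is red if some red set consists of exactly one element from each of those classes. Blue sets of classes are defined in the same way.

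Both families of the quotient are paired. Indeed, let $F$ and $F'$ represent two red sets $I$ and $I'$ of classes, and regard each pair in a pairing of $F$ and $F'$ as an edge between classes. The classes in $I\triangle I'$ have degree one, and all others have degree zero or two. The ends of the resulting paths give a pairing of $I$ and $I'$. So the quotient is a system unless some triple of classes has both colours.

A set $P\subseteq E$ with $|P|\ge2$ and $|E-P|\ge2$ is a \emph{split} if there are no $x,y\in P$ and $z,z'\in E-P$ such that $xyz$ is red and $xyz'$ is blue. In that case, shrinking $E-P$ to one element gives a system. By Proposition~\ref{pro:basic}(i), the complement of a split is also a split.

\begin{lem}\label{lem:split}
A system on four or more elements has a split, unless it has just five elements and these form a pentagon.
\end{lem}
\begin{proof}
We use Proposition~\ref{pro:basic}(i) throughout.

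\setcounter{cas}{0}
\begin{cas}
There is no pentagon.
\end{cas}
Fix $r\in E$. In the complete graph on $E-r$, give the edge $xy$ the colour of $rxy$, and colour it white if that triple has no colour. No triangle has three colours.

If no edge is red then no triple is red, and any 2-set is a split. Suppose next that the red edges form a disconnected graph on $E-r$, with a component $P$ of order at least two. Let $x,y\in P$ and $z\notin P+r$. Neither $rxz$ nor $ryz$ is red, so $xyz$ is red if and only if $xyr$ is red. Hence $P$ is a split.

We may thus assume that the red edges form a connected spanning subgraph, and likewise the blue edges. Then red and blue are the two colours between the parts in Theorem~\ref{thm:gallai}. Choose one vertex from each part. On these vertices the red graph and the blue graph are complementary and connected. By Theorem~\ref{thm:seinsche}, there are $a,b,c,d$ such that $ab,bc,cd$ are red and $ac,ad,bd$ are blue. It follows that $abd$ and $acd$ are red, whereas $abc$ and $bcd$ are blue. So $(a,b,r,c,d)$ is a pentagon, a contradiction.

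\begin{cas}
There is a pentagon and $|E|\ge6$.
\end{cas}
We say that $z$ \emph{replaces} a term of a pentagon if writing $z$ in its place gives a pentagon.

\begin{sta}\label{sta:replace}
Every element $z$ outside a pentagon replaces one of its terms.
\end{sta}
\begin{proof}
Name the pentagon $(0,1,2,3,4)$ and take a pairing of the red sets $01234$ and $\{z\}$. By rotation, assume that $z$ is paired with $0$. Each of the other two pairs forms a red triple with $0$, so these pairs are $12$ and $34$. Hence $z12$ and $z34$ are red. As $124$ and $134$ are blue, the triple $z14$ has a colour, and $z24$ and $z13$ have the opposite colour.

If $z14$ is red then the 4-set $z123$ shows that $z23$ is blue, and $z$ replaces $0$. If $z14$ is blue then the 4-set $z014$ shows that $z01$ and $z04$ have opposite colours. By reflection, assume that $z01$ is red. The 4-set $z013$ then shows that $z03$ is blue. Now $z01,z13,z34$ are red and $z03,z04,z14$ are blue, so $z$ replaces $2$.
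\end{proof}

Fix a pentagon $(0,1,2,3,4)$, and let $P$ be the set of all $x$ such that $(x,1,2,3,4)$ is a pentagon. By (\ref{sta:replace}) and rotation, we may assume that $|P|\ge2$. Let $x$ and $y$ be distinct elements of $P$. We show that, of the triples $xyz$ with $z\notin P$, either all are red or none is. This proves that $P$ is a split.

The triples $x13$ and $y13$ are blue, so $xy1$ is red if and only if $xy3$ is red. The same argument applies to the pairs $23$ and $24$. The assertion therefore holds for $z\in\{1,2,3,4\}$.

Any other $z\notin P$ replaces some $i$ in $(x,1,2,3,4)$ and some $j$ in $(y,1,2,3,4)$, where $i,j\in\{1,2,3,4\}$. If $i=j$ then the preceding paragraph applies with $z$ in place of $i$, and we are done.

Assume, to the contrary, that $i\ne j$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. Both $ikl$ and $jkl$ have the colour of $zkl$, so $\{i,j\}$ is $\{1,4\}$ or $\{2,3\}$. The symmetry between the colours exchanges these two possibilities. Interchanging $x$ and $y$ if necessary, we may assume that $i=1$ and $j=4$. We then have four pentagons:
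\[
(x,1,2,3,4),\quad (y,1,2,3,4),\quad (x,z,2,3,4),\quad (y,1,2,3,z).
\]
In the sets $xy234$, $xy123$ and $yz124$, all the triples that include $34$, $12$ and $y1$, respectively, are red. By Proposition~\ref{pro:basic}(ii), none of these three sets is blue.

Take a pairing of the blue sets $x1234$ and $yz2$. The element $y$ is not paired with $x$ or $3$, because $xz2$ and $z23$ are red. It is not paired with $1$ or $4$, because $xy234$ and $xy123$ are not blue. So $y$ is paired with $z$. The element $1$ is then paired with some $w\in\{x,3,4\}$ such that $12w$ is blue, which forces $w=4$. But then $yz124$ is blue, a contradiction.
\end{proof}

A partition of $E$ into three classes is \emph{red-free} if the three classes do not form a red triple in the quotient. \emph{Blue-free} partitions are defined similarly. A partition into five classes is \emph{pentagonal} if its quotient is a system in which the classes form a pentagon. In a tree whose set of leaves is $E$, the deletion of an internal node determines a partition of $E$.

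\begin{lem}\label{lem:tree}
For every system on a set $E$ with $|E|\ge3$ there is a tree whose set of leaves is $E$, such that the partition at each internal node is red-free, blue-free or pentagonal.
\end{lem}
\begin{proof}
By induction on $|E|$. If $|E|=3$, or if $E$ forms a pentagon, take a star. Otherwise, let $P$ be a split. Shrinking $P$ or $E-P$ to a new element gives two smaller systems, each on at least three elements. Take a tree for each, delete the two new leaves and join their neighbours. The quotient at each internal node is unchanged.
\end{proof}

\subsection{Pockets}

For the rest of this section, $G$ and $C:=\partial(X)$ satisfy the hypotheses of the Main Theorem. A set $F\subseteq C$ is \emph{red} if its edges have distinct ends in $X$ and the deletion of these ends from $G[X]$ leaves a graph with a perfect matching. \emph{Blue} sets are defined with $\Xb$ in place of $X$. A set has both colours precisely when it equals $M\cap C$ for some perfect matching $M$ of $G$.

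Given a partition of $C$ into classes $P_i$, form a graph $H$ from $G[X]$ as follows. Add a vertex $p_i$ for each class, and let each edge of $P_i$ join its end in $X$ to $p_i$. A set of classes is red if and only if $X$ and the corresponding vertices $p_i$ induce a subgraph of $H$ that has a perfect matching.

When all classes are singletons, the paths in the symmetric difference of two such matchings give a pairing. The same holds for $\Xb$. So the red and blue sets form a system on $C$.

A \emph{pocket} of $P_i$ in $X$ is a pair $(u,K)$, where $u\in X$ and $K$ is the vertex set of a factor-critical component of $H-u$ that contains $p_i$ and no other $p_j$. If $P_i$ consists of one edge, then $K=\{p_i\}$ and $u$ is the end of that edge in $X$.

\begin{lem}\label{lem:three}
Suppose that $X$ includes no nontrivial barrier. Then the three classes of a red-free partition have pockets in $X$, all with the same vertex $u$.
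\end{lem}
\begin{proof}
The graph $H$ has no perfect matching, but for any two of the three vertices $p_i$ it has a matching that misses only those two. Let $D$ be as in Theorem~\ref{thm:ge} and let $S:=N_H(D)$. Then $H[D]$ has $|S|+2$ components, and the vertices $p_i$ lie in three distinct ones. Hence $S$ is a nonempty subset of $X$. The remaining $|S|-1$ components are odd components of $G-S$. By Proposition~\ref{pro:test}(i), $S$ is a barrier, so it consists of a single vertex $u$.
\end{proof}

\begin{lem}\label{lem:five}
Suppose that $X$ includes neither a nontrivial barrier nor a shore of a 2-separation cut. Let $(P_0,\dots,P_4)$ be the pentagon of a pentagonal partition. Then
\begin{enumerate}
\item each $P_i$ has a pocket $(u_i,K_i)$ in $X$,
\item the five sets $L_i:=K_i+u_i$ partition $V(H)$, and
\item $u_i$ and $u_j$ are adjacent if and only if $j=i\pm1$.
\end{enumerate}
\end{lem}
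\begin{proof}
Indices are taken modulo five. By Proposition~\ref{pro:basic}(iii), $H$ has a perfect matching $M$. For $i\ne j$, the graph $H-p_i-p_j$ has a perfect matching if and only if $j=i\pm1$. In particular, all the $p_i$ lie in one component of $H$. Define
\[
D_i:=\{w\ne p_i: H-p_i-w\text{ has a perfect matching}\},\qquad T_i:=D_i\cup N_H(D_i).
\]

\begin{sta}\label{sta:closed}
The components of $H[D_i]$ are factor-critical, and every perfect matching of $H$ matches $N_H(D_i)$ into distinct components of $H[D_i]$. Hence no perfect matching of $H$ has an edge with just one end in $T_i$.
\end{sta}
\begin{proof}
Attach a new pendant vertex $t_i$ to $p_i$. The perfect matchings of $H$ are maximum matchings of the new graph, and its set $D$ is $D_i+t_i$. Apply Theorem~\ref{thm:ge}.
\end{proof}

\begin{sta}\label{sta:two}
Let $b=a\pm2$. If a component $K$ of $H[D_a\cup D_b]$ meets $D_a$ then $V(K)\subseteq D_a$.
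\end{sta}
\begin{proof}
Attach pendant vertices $t_a$ and $t_b$ to $p_a$ and $p_b$. The new graph has no perfect matching, so $M$ is maximum. A vertex is missed by a maximum matching precisely when an even $M$-alternating path joins it to $t_a$ or $t_b$. Thus $D=D_a\cup D_b\cup\{t_a,t_b\}$. By Theorem~\ref{thm:ge}, the pendant vertices are isolated in the subgraph induced by $D$, and $K$ is factor-critical.

Let $w\in V(K)\cap D_a$. A perfect matching of $H-p_a-w$, together with $t_ap_a$, is a maximum matching. It therefore includes a perfect matching of $K-w$. We may rematch $K$ so as to miss any other of its vertices.
\end{proof}

\begin{sta}\label{sta:far}
The set $T_i$ contains neither $p_{i-2}$ nor $p_{i+2}$.
\end{sta}
\begin{proof}
By symmetry, it suffices to show that $p_0\notin T_2$. We know that $p_0\notin D_2$. Suppose that $p_0$ has a neighbour $w\in D_2$. The edge $wp_0$ and a perfect matching of $H-p_2-w$ give a red set with two edges in $P_0$ and one in each of $P_1$, $P_3$ and $P_4$. By Proposition~\ref{pro:basic}(ii), one of $P_1P_3P_0$ and $P_1P_3P_4$ is red in the quotient. This is a contradiction.
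\end{proof}

\noindent\underline{(i)}: Let $K_i:=D_{i-1}\cap D_{i+1}$ and $S_i:=(T_{i-1}\cap T_{i+1})-K_i$. Then $p_i\in K_i$ and $N_H(K_i)\subseteq S_i$. By (\ref{sta:two}), each component of $H[K_i]$ is a component of $H[D_{i-1}]$, and $S_i$ is disjoint from $D_{i-1}\cup D_{i+1}$. By (\ref{sta:closed}), $M$ matches the vertices of $S_i$ into distinct components of $H[K_i]$. So there are at least $|S_i|$ such components. They are odd, hence $S_i\ne\emptyset$.

By (\ref{sta:far}), $K_i\cup S_i$ contains no $p_j$ with $j\ne i$. Thus $S_i\subseteq X$, and the components of $H[K_i]$ that avoid $p_i$ are odd components of $G-S_i$. By Proposition~\ref{pro:test}(i), $S_i$ is a barrier, so it consists of one vertex $u_i$. As $H-u_i$ has only one odd component, $(u_i,K_i)$ is a pocket. Note that
\begin{equation}\label{eq:L}
L_i=T_{i-1}\cap T_{i+1}.
\end{equation}

\medskip
\noindent\underline{(ii)}: Let $i\ne j$. Then $u_i\ne u_j$, again because $H-u_i$ has only one odd component. Suppose that $L_i$ meets $L_j$; adjust notation so that $K_i$ meets $L_j$. The graph $H[L_j]$ is connected and contains $p_j\notin K_i$, so $u_i\in K_j$. The same argument now gives $u_j\in K_i$. Then no edge of $H$ leaves $K_i\cup K_j$. This is impossible, since $p_0,\dots,p_4$ lie in one component. The sets $L_i$ are therefore disjoint.

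Let $W:=V(H)-\bigcup_iL_i$. Then $W\subseteq X$, every vertex of $N_G(W)$ is some $u_i$, and $M$ includes a perfect matching $M_W$ of $G[W]$. The \emph{type} of a vertex $w\in W$ is the set $\{i:w\in T_i\}$. By (\ref{eq:L}), any two indices in a type are consecutive, so a type has at most two elements.

Let $g$ be an edge with an end in $W$. Compare $M_W$ with a perfect matching of $G$ that contains $g$. If $g$ lies in $M_W$, or on an $M_W$-alternating cycle of $G[W]$, then $g$ lies in a perfect matching of $H$. By (\ref{sta:closed}), its ends have the same type.

Otherwise, $g$ lies on a path $q_0q_1\dots q_{2m+1}$ with $q_0=u_i$, $q_{2m+1}=u_j$, $i\ne j$, and $q_{2s-1}q_{2s}\in M_W$ for $1\le s\le m$. Match $K_i-p_i$ within itself and shift $M$ along $q_0\dots q_{2s}$. This shows that $q_{2s}\in D_i$ for $0\le s\le m$. So the path lies in $T_i$ and, by symmetry, in $T_j$. All its internal vertices have type $\{i,j\}$.

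It follows that the vertices of a component $G[Z]$ of $G[W]$ have a common type, and that this type contains $i$ whenever $u_i\in N_G(Z)$. Thus $Z$ is an even set with $N_G(Z)\subseteq\{u_i,u_j\}$ for some $i\ne j$. By Proposition~\ref{pro:test}(ii), $Z+u_i$ is a shore of a 2-separation cut, contrary to the hypothesis. Hence $W$ is empty.

\medskip
\noindent\underline{(iii)}: By parity, a perfect matching of $H-p_i-p_j$ matches $u_k$ into $K_k$ if and only if $k\notin\{i,j\}$. By (ii), it matches $u_i$ to $u_j$. Conversely, an edge $u_iu_j$ extends to such a matching, because each $H[K_k]$ is factor-critical.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:pf}

\begin{proof}
Multiple edges affect neither the hypotheses nor the conclusion, so assume that $G$ is simple. Let $C=\partial(X)$, and assume that (i) and (ii) fail. Then Lemmas~\ref{lem:three} and~\ref{lem:five} apply to $X$. With the colours interchanged, they also apply to $\Xb$.

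Both shores are odd and have at least three vertices. As $G$ is 2-connected, the edges of $C$ have at least two ends in each shore. If they had just two ends in $X$, these would form a barrier, by Proposition~\ref{pro:test}(i). Hence $|C|\ge3$.

Take the tree of Lemma~\ref{lem:tree} and root it at a leaf $r$. Give each internal node a \emph{kind}: red-free, blue-free or pentagonal. If the first two both apply, choose one. For an internal node $t$, let $P(t)$ be the set of leaves below $t$. Call $t$ \emph{pure} if it is not pentagonal and all the internal nodes below it are of its own kind.

\begin{pro}\label{pro:pure}
If $t$ is pure and blue-free, then the edges of $P(t)$ have a common end in $\Xb$. Moreover, the neighbour of $r$ is not pure.
\end{pro}
\begin{proof}
Let $e,f$ be distinct edges of $P(t)$ and let $g$ be any third edge of $C$. The leaves $e,f,g$ lie in three different classes at $t$ or at some node below $t$. So $efg$ is not blue. Thus $\{e\}$, $\{f\}$ and $C-e-f$ form a blue-free partition. By Lemma~\ref{lem:three}, $e$ and $f$ have the same end in $\Xb$.

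If the neighbour of $r$ is pure, say blue-free, then no triple is blue. The same argument then applies to any two edges of $C$. So $C$ has only one end in $\Xb$, a contradiction.
\end{proof}

Among the internal nodes that are not pure, let $s$ be one farthest from $r$. Each child of $s$ is a leaf or is pure.

\setcounter{cas}{0}
\begin{cas}
Some internal child $t$ of $s$ differs from $s$ in kind.
\end{cas}
Adjust notation so that $t$ is blue-free. By Proposition~\ref{pro:pure}, the edges of $P(t)$ have a common end $v\in\Xb$. The partition at $s$ is red-free or pentagonal, and $P(t)$ is one of its classes. By Lemma~\ref{lem:three} or Lemma~\ref{lem:five}, this class has a pocket $(u,K)$ in $X$.

The set $Z:=K\cap X$ is even, and $N_G(Z)\subseteq\{u,v\}$. As $G$ is simple and $|P(t)|\ge2$, the edges of $P(t)$ have at least two ends in $X$. These lie in $Z+u$, so $Z$ is not empty. By Proposition~\ref{pro:test}(ii), $\partial(Z+u)$ is a 2-separation cut. It is laminar with $C$, contrary to our assumption.

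\begin{cas}
Every internal child of $s$ is of the same kind as $s$.
\end{cas}
As $s$ is not pure, it is pentagonal, and so its four children are leaves. Let $(P_0,\dots,P_4)$ be its pentagon, with $r\in P_0$. Lemma~\ref{lem:five} gives induced cycles $u_0u_1u_2u_3u_4$ in $G[X]$ and $v_0v_2v_4v_1v_3$ in $G[\Xb]$, where $u_i$ and $v_i$ are the vertices of the two pockets of $P_i$.

Let $i\ne0$. The class $P_i$ consists of one edge, so this edge is $u_iv_i$ and $K_i=\{p_i\}$. By Lemma~\ref{lem:five}, the neighbours of $u_i$ in $H$ are $u_{i-1}$, $u_{i+1}$ and $p_i$. Its neighbours in $G$ are therefore $u_{i-1}$, $u_{i+1}$ and $v_i$. Likewise, those of $v_i$ are $v_{i-2}$, $v_{i+2}$ and $u_i$. Finally, $u_0$ has a third neighbour, for otherwise $\{u_1,u_4\}$ would be a $C$-sheltered barrier. We have found a Petersen lobe.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

\noindent\underline{Proof of Corollary~\ref{cor:char}}:
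Let $(G',C')$ arise from $(G,C)$ by one reduction. We claim that $G'$ is matching covered, that (i) for $C$ implies (i) for $C'$, and that (iii) for $C'$ implies (iii) for $C$.

Suppose first that a shore $Y$ of a tight cut is contracted. The perfect matchings of $G$ are the unions of a perfect matching of $G/Y$ and one of $G/\overline{Y}$ that use the same edge of $\partial(Y)$. Both contractions are matching covered. So the sets $M\cap C$ are the same in $G$ and in $G'$, and $C$ is separating in $G$ if it is separating in $G'$.

Suppose now that a lobe is replaced by an edge $e$. Up to the choice among multiple edges, the perfect matchings of $G$ arise from the perfect matchings $M'$ of $G'$ in the following two ways. If $e\notin M'$, we add a perfect matching of the inner vertices, which can be chosen with no spoke or with four. If $e\in M'$, we replace $e$ by one of $M_1,\dots,M_4$. Each of these four matchings has exactly one spoke, and together they cover all the edges of the lobe. Thus every value of $|M'\cap C'|$ occurs in $G$, and every value of $|M\cap C|$ equals such a value or exceeds one by four. The claim follows.

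If (i) holds and $C$ is nontrivial, the Main Theorem provides a reduction. So (i) implies (ii), by induction on $|V(G)|$. A trivial cut satisfies (iii), so (ii) implies (iii). Clearly (iii) implies (i). \hfill\qed

\bigskip
\noindent\underline{Proof of Corollary~\ref{cor:infinite}}:
Let $G$ be infinite and locally finite, and let $C:=\partial(X)$ satisfy the hypotheses of the Main Theorem, with $X$ finite. For $n\ge1$, let $V_n$ be the set of vertices at distance at most $n$ from $X$, and let $A_n:=N_G(V(G)-V_n)$. Form $G_n$ from $G[V_n]$ by adding a clique $\Omega$ joined completely to $A_n$, where $|\Omega|\ge|A_n|+5$ and $|\Omega|\equiv|V_n|\pmod2$.

The restriction to $G[V_n]$ of any perfect matching of $G$ extends to a perfect matching of $G_n$, which uses an edge inside $\Omega$. Each vertex of $A_n$ is missed by some such restriction. As the vertices of $\Omega$ are interchangeable, $G_n$ is matching covered. Moreover, $C$ is weakly separating in $G_n$. If every $G_n$ had a perfect matching with exactly three edges in $C$, then so would $G$, by K\"onig's infinity lemma. The Main Theorem therefore applies to some $G_n$.

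Each vertex of a 2-separation or of a nontrivial barrier of $G_n$ has neighbours in two of the resulting components. For a 2-separation this follows from 2-connectivity. A barrier vertex with neighbours in only one component would be matched into it by every perfect matching, so no edge would join the two to the rest of the graph.

The neighbours of a vertex of $\Omega$ are pairwise adjacent, so such a set $S$ avoids $\Omega$. Then $\Omega$ lies in one component of $G_n-S$, and all the other components are finite components of $G-S$. Thus (i) and (ii) pass from $G_n$ to $G$. The inner vertices of a lobe have only three neighbours, so they avoid $\Omega\cup A_n$, and (iii) passes to $G$ as well.

It remains to show that a tight cut $C=\partial(X)$ has a finite shore. No perfect matching avoids $C$, so we may assume that $G[X]$ has no perfect matching. By Tutte's theorem for locally finite graphs~\cite{Tut}, there is a finite set $S\subseteq X$ such that $G[X]-S$ has at least $|S|+1$ finite odd components. Let $Y$ consist of $S$ and the vertices of $|S|+1$ of these components. In every perfect matching of $G$, one of them is incident with the edge in $C$, and the others use up $S$. Hence no edge of $G$ leaves $X-Y$, and $X=Y$ is finite. \hfill\qed

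\end{document}
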